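\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{parts}{\begin{list}{}{\setlength{\labelwidth}{1.6em}%
\setlength{\leftmargin}{2.2em}\setlength{\itemsep}{0pt}}}{\end{list}}
\newcommand{\Part}[1]{\item[\upshape#1]}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Kbar}{{\bar K}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\bfmu}{\boldsymbol{\mu}}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
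\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Sharp FOD/FOM Bounds for Dynamical Systems]
{Asymptotically Sharp Field-of-Definition/Field-of-Moduli Bounds for
Dynamical Systems on $\PP^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a number field or a $p$-adic field. Let $C_K(N,d)$ be the least
integer such that every degree $d$ endomorphism of $\PP^N$ with field of moduli
in $K$ has a field of definition of degree at most $C_K(N,d)$ over $K$. We
prove for each $d\ge2$ that $\log C_K(N,d)\sim\log g_d(N+1)$ as $N\to\infty$,
where $g_d$ is a version of Landau's function weighted by the multiplicative
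orders of $d$. In particular, $\log C_K(N,d)\ll_d(N\log N)^{2/5}$. We also find
the primes that can be forced to divide the degree of a field of definition,
and all $(N,d)$ for which the field of moduli is always a field of definition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A dynamical system may be isomorphic to all of its Galois conjugates over a
field $K$ and still have no model over $K$. One then asks how far $K$ must be
enlarged before a model appears. Doyle and Silverman~\cite{DS} showed that for
endomorphisms of $\PP^N$ of degree $d$ over number fields and their
completions, an extension of degree bounded in terms of $N$ and $d$ is enough.
The aim of this paper is to find the size of the best such bound, including
its dependence on~$d$.

We first fix notation and state the results, and then we compare them with
earlier work.
\begin{list}{}{\setlength{\labelwidth}{3em}\setlength{\leftmargin}{4.5em}
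\setlength{\labelsep}{1em}}
\item[$K$] a field of characteristic $0$, with algebraic closure $\Kbar$.
\item[$G_K$] the group $\Gal(\Kbar/K)$. We write $H^i(K,\cdot)$ for its cohomology.
\item[$N,d$] integers with $N\ge1$ and $d\ge2$. We always put $n=N+1$.
\item[$e_p$] the order of $d$ modulo the prime $p$ if $p\nmid d$, and $1$ if $p\mid d$.
\end{list}
We call $K$ \emph{arithmetic} if it is a finite extension of $\QQ$ or of some
$\QQ_\ell$. Implied constants are absolute unless we indicate otherwise.

\begin{definition}
Let $f:\PP^N\to\PP^N$ be an endomorphism over $\Kbar$. The \emph{field of
moduli} (FOM) of $f$ \emph{is contained in $K$} if $f^\sigma$ is
$\PGL_n(\Kbar)$-conjugate to $f$ for every $\sigma\in G_K$. A finite extension
$L/K$ is a \emph{field of definition} (FOD) for $f$ if some conjugate of $f$ is
defined over $L$. We let $C_K(N,d)$ be the least integer such that every $f$ of
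degree $d$ with FOM contained in $K$ has a FOD with $[L:K]\le C_K(N,d)$.
\end{definition}

\begin{definition}
The \emph{weight} of a finite set of primes $S$ is
\[
  w_d(S):=\sum_{p\in S}p\,e_p+\max\{p\in S:p\mid d\},
\]
where $\max\emptyset=0$. The \emph{weighted Landau function} is
\[
  g_d(n):=\max\Bigl\{\,\prod_{p\in S}p\;:\;w_d(S)\le n\Bigr\}.
\]
\end{definition}

\begin{theorem}\label{thm:main}
Let $K$ be an arithmetic field.
\begin{parts}
\Part{(a)} There is an absolute constant $c$ such that for all $N\ge1$ and $d\ge2$,
\[
  g_d(N+1)\le C_K(N,d)\le g_d(N+1)^{c}.
\]
\Part{(b)} If $\log d\le N^{1/4}$, and so for each fixed $d$ once $N$ is large,
\[
  \log C_K(N,d)=\bigl(1+O(N^{-1/100})\bigr)\log g_d(N+1).
\]
\end{parts}
\end{theorem}

\begin{corollary}\label{cor:growth}
Let $K$ be an arithmetic field. The following hold as $N\to\infty$, uniformly in $K$.
\begin{parts}
\Part{(a)} For all $d\ge2$ we have $\log C_K(N,d)\ll(N\log N)^{2/5}(\log d)^{1/5}$.
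\Part{(b)} The extreme values over all $d\ge2$ satisfy
\begin{align*}
  \min_d\,\log C_K(N,d)&\sim(N\log N)^{1/3},\\
  \max_d\,\log C_K(N,d)&\sim(N\log N)^{1/2}.
\end{align*}
\Part{(c)} For $D\ge N$, the average of $\log C_K(N,d)$ over $2\le d\le D+1$
is $\asymp(N\log N)^{1/3}$.
\end{parts}
\end{corollary}

For a single prime we have an exact answer. Note that $w_d(\{p\})$ equals
$pe_p$ if $p\nmid d$, and equals $2p$ if $p\mid d$.

\begin{theorem}\label{thm:primes}
Let $f$ range over the degree $d$ endomorphisms of $\PP^N$ with FOM contained
in $K$, and let $p$ be a prime.
\begin{parts}
\Part{(a)} If $w_d(\{p\})>N+1$, then for any $K$ of characteristic $0$, every
$f$ has a FOD of degree prime to $p$ over $K$.
\Part{(b)} If $w_d(\{p\})\le N+1$ and $K$ is arithmetic, then there is an $f$
all of whose FODs have degree divisible by $p$ over $K$.
\Part{(c)} We have $C_K(N,d)=1$ for every $K$ of characteristic $0$ if and only
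if $N=1$ and $d$ is even, or $N=2$ and $d\equiv0,2\pmod 6$.
\end{parts}
\end{theorem}

For example, when $d=2$ the primes $2,3,5,7,11$ have weights $4$, $6$, $20$,
$21$, $110$. So for quadratic maps the prime $5$ first becomes an obstruction
on~$\PP^{19}$.

On $\PP^1$, Silverman~\cite{Sil} proved that the FOM is a FOD when $d$ is even,
and Hidalgo~\cite{Hid} proved that a quadratic extension always suffices. See
also~\cite{Br1}. Hutz and Manes~\cite{HM} gave a criterion in higher dimension
for maps without automorphisms, as well as maps on $\PP^2$ of every odd degree
whose FOM is not a FOD. The finiteness of $\sup_KC_K(N,d)$ over arithmetic
fields is \cite[Theorem~1]{DS}, and this quantity is discussed further in
\cite[\S10]{Trends}. Using the gerbe methods of~\cite{BV}, Bresciani~\cite{Br2}
answered a question in~\cite{DS} by finding a bound that depends only on $N$
and holds over all fields of characteristic $0$. His constant is not explicit,
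and he remarks that tracing through the proof would give something like a
tower of factorials. Over arithmetic fields, Corollary~\ref{cor:growth}(b)
determines the logarithm of the best such constant asymptotically, and
Corollary~\ref{cor:growth}(a) shows that every fixed degree does better by a
power of $N$ in the exponent. The positive statement for $N=2$ in
Theorem~\ref{thm:primes}(c) can also be extracted from the classification of
neutral subgroups of $\GL_3$ by Bresciani and Yang~\cite{BY}.

\begin{remark}
Theorem~\ref{thm:primes}(a) gives $C_\RR(N,d)\le g_d(N+1)$. So archimedean
completions play no role, and the optimal constant in \cite[Theorem~1]{DS}
satisfies Theorem~\ref{thm:main} and Corollary~\ref{cor:growth}. The upper
bounds in these two results use the classification of finite simple groups,
through Lemma~\ref{lem:cfsg}. Theorem~\ref{thm:primes} and the lower bounds
do not.
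\end{remark}

\begin{question}
We do not determine the exact value of $C_K(N,d)$, and when $d$ is larger than
$\exp(N^{1/4})$ we prove the asymptotic formula only for the extreme values.
For fixed $d$, our results place $\log C_K(N,d)$ between constant multiples of
$(N\log N)^{1/3}$ and $(N\log N)^{2/5}$. Is the first of these always the true
order? By Theorem~\ref{thm:main}, this is now purely a question about the
number of primes modulo which $d$ has small order.
\end{question}

Here is the plan of the paper. In Section~\ref{sec:ext} we attach to $f$ an
extension of $G_K$ by a finite group, and we pass to a minimal subextension,
whose kernel $A$ is nilpotent. The dynamics forces each prime $p$ dividing
$\#A$ to occupy at least $pe_p$ of the $N+1$ coordinates.
Section~\ref{sec:coho} contains the Galois cohomology that is used in
Section~\ref{sec:oneprime} to remove $p$ from $A$. This takes an extension of
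degree $p$, unless $p$ occupies at least $p^2e_p/2$ coordinates. The main
difficulty is that different primes may occupy the same coordinates. We control
this overlap in Section~\ref{sec:upper}, using a result on modular
representations of transitive groups that is proved in Section~\ref{sec:perm}.
Section~\ref{sec:lower} constructs maps that attain the lower bound, and
Section~\ref{sec:proofs} completes the proofs.

\section{Preliminary Results on Extensions of Galois Groups}\label{sec:ext}

In this section $K$ is any field of characteristic $0$.

\begin{definition}
An \emph{extension of $G_K$} is a profinite group $\Ecal$ with a continuous
surjection $\Ecal\to G_K$ whose kernel $A$ is finite. A finite extension $L/K$
\emph{splits} $\Ecal$ if the inclusion $G_L\subset G_K$ lifts to a continuous
homomorphism $G_L\to\Ecal$. We call $\Ecal$ \emph{minimal} if no proper closed
subgroup maps onto $G_K$. A \emph{representation} of $\Ecal$ is a finite
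dimensional $\Kbar$-vector space on which $\Ecal$ acts semilinearly with open
stabilizers.
\end{definition}

Every extension contains a minimal one, since $A$ is finite. An
\emph{abelian quotient} $B$ of $A$ will always be a quotient by a subgroup that
is normal in $\Ecal$. Then $B$ is a $G_K$-module, and the corresponding
quotient of $\Ecal$ has a class $\alpha_B\in H^2(K,B)$. We put
$\hat B=\Hom(B,\Kbar^*)$. If $A$ is nilpotent, $A_p$ denotes its Sylow
$p$-subgroup.

A \emph{finite map of degree $d$} on a $\Kbar$-vector space $V$ is a
homogeneous polynomial map $F:V\to V$ of degree $d$ with $F^{-1}(0)=\{0\}$. We
write $\Aut(F)$ for the group of linear automorphisms of $V$ that commute with
$F$, and $\Ecal_F$ for the group of semilinear ones, over all elements of $G_K$.
If $F$ lifts $f:\PP^N\to\PP^N$, then $\Aut(F)$ is an extension of $\Aut(f)$ by
$\bfmu_{d-1}$.

\begin{lemma}[Levy]\label{lem:levy}
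The group $\Aut(F)$ is finite, and its order is an upper semicontinuous
function of the finite map $F$.
\end{lemma}
\begin{proof}
By~\cite{Levy}, every endomorphism of degree $d$ is a stable point, with finite
stabilizer, for the conjugation action. The action is therefore proper
\cite[Corollary~2.5]{GIT}, so the stabilizer group scheme is finite over the
space of endomorphisms. Its fibers are reduced in characteristic~$0$.
\end{proof}

The next lemma is the usual descent criterion; compare \cite[\S1]{Br1}.

\begin{lemma}\label{lem:descent}
Let $F$ lift $f$. The FOM of $f$ is contained in $K$ if and only if
$\Ecal_F\to G_K$ is onto. In that case $\Ecal_F$ is an extension of $G_K$, and
$L$ is a FOD for $f$ if and only if $L$ splits $\Ecal_F$.
\end{lemma}
\begin{proof}
Since $d\ge2$, all nonzero multiples of $F$ are conjugate to one another by
scalars. So two endomorphisms are conjugate if and only if their lifts are,
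which gives the first statement. If $F$ has coefficients in $K'$, then
$G_{K'}$ has finite index in $\Ecal_F$, and this defines the topology. A
splitting over $L$ is a semilinear action of $G_L$ that commutes with $F$. By
Hilbert's Theorem~90, this is an $L$-structure on $V$ in which $F$ is defined
over~$L$.
\end{proof}

Part (a) of the following lemma goes back to Springer~\cite{Spr}. Part (c) is
a variant of Hobby's theorem~\cite{Hobby} on Frattini subgroups.

\begin{lemma}\label{lem:minimal}
Let $\Ecal$ be a minimal extension of $G_K$ with kernel $A$.
\begin{parts}
\Part{(a)} The group $A$ is nilpotent.
\Part{(b)} If $B$ is a nonzero abelian quotient of $A$, then $\alpha_B\ne0$.
\Part{(c)} Let $p$ be odd, and let $\rho$ be an irreducible representation of
$A_p$ of degree greater than $1$. Then $\ker\rho$ has at least $p$ conjugates
in~$\Ecal$.
\end{parts}
\end{lemma}
\begin{proof}
(a) By the Frattini argument, the normalizer of a Sylow subgroup of $A$ maps
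onto $G_K$, so it is all of $\Ecal$.

(b) Otherwise the preimage in $\Ecal$ of a splitting is a proper subgroup that
maps onto $G_K$.

(c) Suppose that the normalizer $\Ecal_0$ of $\ker\rho$ has index less than
$p$. The group $P=A_p/\ker\rho$ is nonabelian and has cyclic center. Let $Z$ be
its central subgroup of order $p$, and let $D$ be the set of $x$ in the second
center of $P$ with $x^p=1$. Since $p$ is odd, $D$ is a characteristic subgroup,
$[P,D]\subset Z$, and Baer's addition $x+y=xy[y,x]^{1/2}$ makes $D$ an
$\FF_p[\Ecal_0]$-module. Also $D\ne Z$, because $P$ has a normal subgroup
isomorphic to $(\ZZ/p\ZZ)^2$ \cite[Theorem~5.4.10]{Gor}.

Choose a submodule $D_1\supset Z$ with $D_1/Z$ simple. The linear retractions
$D_1\to Z$ form a principal homogeneous space for the simple module
$Y=\Hom(D_1/Z,Z)$. The group $A$ acts on this space by translations, and it
acts nontrivially because $D_1$ is not central in $P$. We obtain a $1$-cocycle
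$\Ecal_0\to Y$ that is nonzero on $A$. Shapiro's lemma gives a $1$-cocycle on
$\Ecal$, nonzero on $A$, with values in the module coinduced from $Y$. That
module is semisimple, since it is semisimple for the core of $\Ecal_0$, which
has index prime to $p$. Projecting to a suitable simple summand $Y'$, we get a
cocycle $c:\Ecal\to Y'$ with $c(A)=Y'$. Then $c^{-1}(0)$ is a proper closed
subgroup that maps onto $G_K$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:brauer}
Let $\Ecal$ have nilpotent kernel $A$, and let $U$ be a representation of
dimension $m\ge1$ on which $A_p$ acts by scalars through a character $\chi$.
Let $\alpha$ be the class of the abelianization of $A_p$. Then
$\chi_*\alpha\in\Br(K)$ has order dividing the $p$-part of $m$.
\end{lemma}
\begin{proof}
Let $k=[A:A_p]$. On the line $(\det U)^{\otimes k}$, the group $A_p$ acts by
$\chi^{mk}$ and the other Sylow subgroups act trivially. Applying lifts of the
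elements of $G_K$ to a basis vector gives a cochain whose coboundary represents
$mk\chi_*\alpha$. Finally, $\chi_*\alpha$ has $p$-power order.
\end{proof}

The next lemma is the only use of the dynamics in our upper bounds. For a
character $\chi$ of a finite group of order prime to $d$, we define
$\psi\chi(g)=\chi(g^d)$. Thus $\psi$ permutes the irreducible characters and
preserves their degrees and kernels.

\begin{lemma}\label{lem:dyn}
Let $F$ be a finite map of degree $d$ on $V$.
\begin{parts}
\Part{(a)} For $g\in\Aut(F)$, the multiplicity of $\lambda^d$ as an eigenvalue
of $g$ is at least that of $\lambda$.
\Part{(b)} Let $H\subset\Aut(F)$ have order prime to $d$, and let $\chi$ be an
irreducible character of $H$. Then $\chi$ and $\psi\chi$ have the same
multiplicity in $V$. If $H$ is nilpotent and $H_p\not\subset\ker\chi$, then the
$\psi$-orbit of $\chi$ has length divisible by $e_p$.
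\Part{(c)} Let $H\subset\Aut(F)$ be nilpotent of order dividing a power of $d$.
If $g\in\Aut(F)$ is nontrivial, has order prime to $d$, and commutes with $H$,
then $g$ acts nontrivially on $V^H$.
\end{parts}
\end{lemma}
\begin{proof}
(a) The map $F$ sends the $\lambda$-eigenspace to the $\lambda^d$-eigenspace,
and the fiber over $0$ is a point.

(b) By (a), the multiplicities are constant on each cycle of
$\lambda\mapsto\lambda^d$. So $g$ and $g^d$ have the same trace on $V$ for all
$g\in H$. For the second statement, evaluate $\chi$ at a central element of
order $p$ in $H/\ker\chi$.

(c) Let $U$ be a nonzero eigenspace of $g$ for an eigenvalue other than~$1$. It
is stable under $H$ and under an iterate of $F$. Choose a normal series
$1=H^0\subset\dots\subset H^r=H$ with cyclic factors. If $U^{H^i}\ne0$, then
(a), applied to the iterate on this space, shows that a generator of
$H^{i+1}/H^i$ has $1$ as an eigenvalue. By induction $U^H\ne0$.
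\end{proof}

For a subgroup $\Ecal\subset\Ecal_F$ with nilpotent kernel $A$, we put
\[
  n_p:=\dim V-\dim V^{A_p}.
\]

\begin{proposition}\label{prop:admissible}
Let $F$ be a finite map of degree $d$ in dimension $n$, let
$\Ecal\subset\Ecal_F$ be a minimal extension of $G_K$ with kernel $A$, and let
$p\mid\#A$. Then $n_p\ge pe_p$ and $n\ge w_d(\{p\})$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:dyn}(a), it suffices to find $g\in A_p$ having an eigenvalue
$\lambda\ne1$ of multiplicity at least $p$. Suppose that there is none. Then
$A_p$ is abelian, since some element acts as a nontrivial scalar on any given
nontrivial irreducible constituent. Further, each member of the set $X$ of
nontrivial characters of $A_p$ in $V$ has multiplicity less than $p$.

Choose $K_1/K$ of degree prime to $p$ such that $G_{K_1}$ acts on $\hat A_p$
through a $p$-group, and let $O\subset X$ be an orbit. The subgroup generated
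by $O$ has an invariant homomorphism onto $\ZZ/p\ZZ$, which is a nonzero
constant on $O$. So there is a $g\in A_p$ at which all members of $O$ take the
same value $\lambda\ne1$. Hence $\#O<p$, that is, $\#O=1$. As $X$ generates
$\hat A_p$, we see that over $K_1$ the module $A_p$ is a product of groups of
roots of unity. By Lemma~\ref{lem:brauer}, every $\chi\in X$ sends
$\alpha_{A_p}$ to $0$ in $\Br(K_1)$. Therefore $\alpha_{A_p}$ vanishes over
$K_1$, and so over $K$. This contradicts Lemma~\ref{lem:minimal}(b).
\end{proof}

\section{Preliminary Results on Galois Cohomology}\label{sec:coho}

Let $q$ be a prime power. We call a cyclic extension of number fields of degree
$q$ \emph{full} at a place if its local degree there is $q$ for a finite place,
and $\gcd(2,q)$ for a real place. By the Grunwald--Wang theorem for local
degrees \cite[Chapter~X, \S2]{AT}, there is such an extension that is full at
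any given finite set of places. We can also make it linearly disjoint from a
given finite Galois extension $K'$, by requiring it to be full at a finite
place that splits completely in $K'$. A nonarchimedean local field has a cyclic
extension of every degree. We use local and global Tate duality in the form of
\cite[I.2.3 and I.4.10]{Milne}.

\begin{proposition}\label{prop:kill}
Let $K$ be arithmetic, let $B$ be a finite $\FF_p[G_K]$-module, and let
$\beta\in H^2(K,B)$. Let $q\ge3$ be a power of $p$ such that no element of
$G_K$ has a Jordan block on $\hat B$ of size $q-1$ or more. Let $L/K$ be cyclic
of degree $q$. If $K$ is a number field, assume that $L$ is full at every place
where $\beta$ is nonzero, and is linearly disjoint from the splitting field
$K'$ of $\hat B$. Then $\beta$ vanishes in $H^2(L,B)$.
\end{proposition}
\begin{proof}
Write $R=\FF_p[\Gal(L/K)]=\FF_p[t]/(t^q)$ and $I=tR$, and identify $\FF_p$ with
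$t^{q-1}R$. By Shapiro's lemma, restriction to $L$ is the composition
\[
  H^2(K,B)\longrightarrow H^2(K,B\otimes I)\longrightarrow H^2(K,B\otimes R).
\]
Let $\beta'$ be the image of $\beta$ in the middle group. At a finite place $v$
where $L$ is full, the local version of the first map is dual to
\[
  \Hom_{G_{K_v}}(I,\hat B)\longrightarrow\Hom_{G_{K_v}}(\FF_p,\hat B).
\]
Some element of $G_{K_v}$ acts on $I$ as one Jordan block of size $q-1$, with
socle $\FF_p$. A homomorphism that is nonzero on the socle would embed this
block in $\hat B$. So the displayed map is zero, and $\beta'_v=0$. This settles
the case of local fields.

At a real place only $p=2$ matters. There complex conjugation acts as
$1+t^{q/2}$, and $t^{q/2-1}\in I$ generates a free module for it that contains
$\FF_2$. So again $\beta'_v=0$. Thus $\beta'$ lies in the group
$\Sha^2(K,B\otimes I)$ of locally trivial classes. The map from this group to
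$\Sha^2(K,B\otimes R)$ is dual to
\[
  \Sha^1(L,\hat B)=\Sha^1\bigl(K,\Hom(R,\hat B)\bigr)
  \longrightarrow\Sha^1\bigl(K,\Hom(I,\hat B)\bigr).
\]
By Chebotarev's theorem, a class on the left is inflated from
$\Gal(K'L/L)=\Gal(K'/K)$. Hence it is restricted from $K$, which means that it
comes from $H^1(K,\Hom(R/I,\hat B))$. So it maps to $0$.
\end{proof}

We next need bounds for torsors under tori that do not depend on the choice of
a lattice in a given rational representation.

\begin{lemma}\label{lem:ehrhart}
Let $P$ be a finite $p$-group and $M$ a $P$-lattice of rank $r$. Then every
element of $H^1(P,M)$ has order at most $r+1$.
\end{lemma}
\begin{proof}
Let $c$ be a cocycle whose class has order $q$, and let $\Pi\subset M\otimes\RR$
be the convex hull of $c(P)$. For $t\ge1$, the affine action
$x\mapsto gx+tc(g)$ preserves $t\Pi\cap M$, and for $t<q$ it has no fixed point
in $M$. Hence the Ehrhart polynomial $h(t)=\#(t\Pi\cap M)$ is divisible by $p$
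for $0<t<q$. It has degree at most $r$, and $h(0)=1$. The identity
$\sum_{t=0}^{r+1}(-1)^t\binom{r+1}{t}h(t)=0$ now rules out $q>r+1$.
\end{proof}

Let $\Omega$ be a finite $G_K$-set. We say that a $K$-torus has \emph{type
$\Omega$} if its character lattice $M$ satisfies $M\otimes\QQ\cong\QQ^\Omega$.
Recall that $H^1$ vanishes for a torus whose character lattice is a direct
summand of a permutation lattice.

\begin{proposition}\label{prop:exponent}
Let $T$ be a torus of type $\Omega$ with $\#\Omega\le n$, where $n\ge2$. Then
the $p$-primary part of $H^1(K,T)$ is killed by a power of $p$ that is at most
$n^6$. This power depends only on $p$ and $n$.
\end{proposition}
\begin{proof}
After an extension of degree prime to $p$, we may assume that $G_K$ acts on
$\Omega$ through a $p$-group $P$. Let $q$ be the largest power of $p$ with
$q\le n^2$.

Let $H\subset P$ be a subgroup, and let $\epsilon\in\QQ[H]$ be a central
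idempotent. We claim that $q\epsilon M\subset M$. Put
$M_1=M\cap\epsilon(M\otimes\QQ)$. The extension of $M/M_1$ by $M_1$ has its
class in $H^1(H,\Hom(M/M_1,M_1))$, and this lattice has rank at most $n^2/4$.
By Lemma~\ref{lem:ehrhart}, the class is killed by $q$. So multiplication by
$q$ on $M_1$ extends to an $H$-map $M\to M_1$, which can only be $q\epsilon$.

Let $\epsilon_\omega$ be the averaging idempotent of the stabilizer $P_\omega$,
and put $\theta=\sum_{\omega\in\Omega}\epsilon_\omega$. By the claim, $q\theta$
acts on $M$ and factors through the permutation lattice
$\bigoplus_\omega M^{P_\omega}$. The element $\theta$ is central in $\QQ[P]$. On
a complex irreducible constituent $W$ of $M$ it acts as the scalar
\[
  \frac{1}{\dim W}\sum_{\omega\in\Omega}\dim W^{P_\omega},
\]
and the sum here is an integer between $1$ and $n^2$. So on $M\otimes\QQ$, the
map $q\theta^{-1}$ is a $\ZZ_{(p)}$-linear combination of central idempotents.
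By the claim again, $aq^2\theta^{-1}$ preserves $M$ for some integer $a$ prime
to $p$. Hence multiplication by $aq^3$ on $M$ factors through a permutation
lattice, and so it kills $H^1(K,T)$.
\end{proof}

\begin{proposition}\label{prop:degreep}
Let $K$ be arithmetic, let $p$ be odd, and let $T$ be a torus of type $\Omega$.
Let $P$ be a Sylow $p$-subgroup of the image of $G_K$ in $\Sym(\Omega)$. Suppose
that the orbits of $P$ have length $1$ or $p$, and that the number $r$ of
distinct proper point stabilizers in $P$ is less than $p/2$. Then every
$\xi\in H^1(K,T)$ of $p$-power order is killed by a cyclic extension of degree
$p$. If $K$ is local, then every such extension kills $\xi$.
\end{proposition}
\begin{proof}
Let $K'$ be the splitting field of $\Omega$, and let $K_1$ be the fixed field
of $P$. If $r=0$, then $\xi=0$. Otherwise, $P$ is elementary abelian and the
$r$ stabilizers are hyperplanes. Choose $\sigma\in P$ outside their union.

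Let $T'$ be the quotient of $T_{K_1}$ by its maximal split subtorus, and let
$M'$ be its character lattice. Letting $\zeta_p$ act as $\sigma$ makes $M'$ a
$\ZZ[\zeta_p]$-module. It has a filtration with $r$ projective factors $M_i$,
where $P$ acts on $M_i$ through a character $\chi_i:P\to\langle\zeta_p\rangle$.
Put $\pi=\sigma-1$. Multiplication by $\pi$ on $\ZZ[\zeta_p]$ factors through
the permutation lattice $\ZZ[P/\ker\chi_i]$. Hence for every field $E\supset K_1$,
the map $\pi$ kills $H^1(E,\cdot)$ of the torus attached to $M_i$, and so
$\pi^r$ kills $H^1(E,T')$. Let $B$ be the kernel of the isogeny $\pi^r$ of $T'$.
We obtain injections
\[
  H^1(E,T)\hookrightarrow H^1(E,T')\hookrightarrow H^2(E,B)
\]
that are compatible with restriction. Let $\beta\in H^2(K_1,B)$ be the image
of~$\xi$.

The module $\hat B=M'/\pi^rM'$ is killed by $p$. Let $g\in P$, and let
$\mathfrak a$ be the ideal $(\pi,g-1)$ in the image of $\ZZ[P]$ in $\End(M')$.
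The relation $\prod_i(g-\chi_i(g))=0$ shows that
$\mathfrak a^r=\pi\mathfrak a^{r-1}$, and hence that
$\mathfrak a^{2r-1}\subset(\pi^r)$. So the Jordan blocks of $g$ on $\hat B$ have
size at most $2r-1\le p-2$.

If $K$ is local and $L/K$ is cyclic of degree $p$, then
Proposition~\ref{prop:kill} shows that $LK_1$ kills $\beta$. So $LK_1$ kills
$\xi$, and then so does $L$, since $[LK_1:L]$ is prime to $p$.

If $K$ is a number field, choose $L/K$ cyclic of degree $p$, linearly disjoint
from $K'$, and full at the finitely many places where $\xi$ is nonzero. Let $w$
be a place of $K_1$ with $\beta_w\ne0$, lying over $v$. Then $\xi$ is nonzero
over $K_{1,w}$, so $L$ is full at $v$. The hypotheses on $\Omega$ are inherited
by $K_v$, so by the local case $L_v$ kills $\xi$. Hence
$L_v\not\subset K_{1,w}$, that is, $LK_1/K_1$ is full at $w$. Now
Proposition~\ref{prop:kill} applies over $K_1$, and we conclude as before.
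\end{proof}

\section{A FOD/FOM Bound for One Prime}\label{sec:oneprime}

In this section $K$ is arithmetic, and $F$ is a finite map of degree $d$ on a
space $V$ of dimension $n\ge2$.

\begin{lemma}\label{lem:torus}
Let $\Ecal\subset\Ecal_F$ be an extension of $G_K$ with nilpotent kernel $A$,
and suppose that $A_p$ is abelian. Then there are a map of finite $G_K$-sets
$\Omega\to\bar\Omega$, a torus $T$ of type $\Omega$, and a class
$\xi\in H^1(K,T)$ of $p$-power order with the following properties.
\begin{parts}
\Part{(a)} Every extension of $K$ that kills $\xi$ kills $\alpha_{A_p}$.
\Part{(b)} We have $\#\Omega\le n_p$ and $\#\bar\Omega\le n_p/e_p$.
\Part{(c)} If an element of $G_K$ acts on $\Omega$ with $p$-power order and
fixes the image of $\omega\in\Omega$ in $\bar\Omega$, then it fixes $\omega$.
\end{parts}
\end{lemma}
\begin{proof}
Put $\alpha=\alpha_{A_p}$, and let $X$ be the set of nontrivial characters of
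$A_p$ in $V$. If $p\nmid d$, a suitable power $\psi^{p^j}$ generates a group
$\Delta$ of order $e_p$ that acts freely on $X$. By Lemma~\ref{lem:dyn}(b), it
preserves multiplicities. If $p\mid d$, let $\Delta=1$. Put $\bar X=X/\Delta$.

Let $\bar\chi$ run over representatives for the $G_K$-orbits on $\bar X$, and
let $\chi\in X$ lie over $\bar\chi$. Write $K_{\bar\chi}\subset K_\chi$ for the
fixed fields of their stabilizers. This is a Galois extension of degree
dividing $e_p$. By Lemma~\ref{lem:brauer}, the order of
$\chi_*\alpha\in\Br(K_\chi)$ divides the $p$-part $q$ of the multiplicity of
$\chi$. Choose a cyclic extension $E_{\bar\chi}/K_{\bar\chi}$ of degree $q$,
which in the number field case is full below the places where $\chi_*\alpha$
is nonzero. Then $E_{\bar\chi}K_\chi$ kills $\chi_*\alpha$. Define
\[
  \bar\Omega=\coprod_{\bar\chi}G_K/G_{E_{\bar\chi}}
  \quad\text{and}\quad
  \Omega=\bar\Omega\times_{\bar X}X.
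\]
Then (b) holds. So does (c), because $\Omega\to\bar\Omega$ is a
$\Delta$-torsor and $\#\Delta$ is prime to $p$.

Let $Q$ be the torus with character lattice $\ZZ^\Omega$. The surjection
$\ZZ^\Omega\to\hat A_p$ embeds $A_p$ in $Q$, and we put $T=Q/A_p$. The group
$H^2(K,Q)$ is a product of Brauer groups, and by construction $\alpha$ maps to
$0$ in each of them. As $H^1(K,Q)=0$, the class $\alpha$ is the image of a
unique $\xi\in H^1(K,T)$, which has the same order as $\alpha$.
\end{proof}

\begin{proposition}\label{prop:oneprime}
Let $\Ecal\subset\Ecal_F$ be a minimal extension of $G_K$ with kernel
$A=A_p\times A^{(p)}$, where $A_p\ne1$. Then $\Ecal/A^{(p)}$ is split by a field
$L_p$ satisfying the following.
\begin{parts}
\Part{(a)} In all cases, $\log[L_p:K]\le21(\log n)^2/\log p$.
\Part{(b)} If $n_p<p^2e_p/2$, then $[L_p:K]=p$.
\end{parts}
\end{proposition}
\begin{proof}
(a) We have $p\le n$ by Proposition~\ref{prop:admissible}. Let $q$ be the least
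power of $p$ greater than $2n$, so that $q\le2pn\le n^3$. By
Proposition~\ref{prop:kill}, over any arithmetic field, a class in $H^2$ of an
$\FF_p$-module of dimension less than $2n$ is killed by an extension of
degree~$q$.

The $p$-group $A_p$ is monomial in some basis of $V$. Its image in $\Sym_n$ has
order at most $p^{n-1}$, and it has a normal series with at most
$k=\lfloor\log_pn\rfloor$ factors, all elementary abelian. So every subgroup of
$A_p$ is generated by fewer than $2n$ elements, and the iterated Frattini
subgroup $\Phi^k(A_p)$ is abelian. Kill the class of the quotient
$A_p/\Phi(A_p)$ by an extension of degree $q$, and replace $\Ecal$ by the
preimage of a splitting. After $k$ such steps we reach a field $K_2$ and a
subgroup of $\Ecal$ that is an extension of $G_{K_2}$ with kernel
$\Phi^k(A_p)\times A^{(p)}$.

Apply Lemma~\ref{lem:torus} to this subgroup. Let $p^a\le n^6$ be the number in
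Proposition~\ref{prop:exponent}. Over every finite extension of $K_2$, the
$p$-primary part of $H^1(T)$ injects into $H^2(T[p^a])$. The module $T[p^a]$ has
a filtration with $a$ factors that are $\FF_p$-modules of dimension at most
$n$. So $a$ further extensions of degree $q$ kill $\xi$. In total we have used
at most $7\log_pn$ extensions, each of degree at most $n^3$.

(b) Since $n_p\ge pe_p$, the prime $p$ is odd. Suppose that $V$ has an
irreducible $A_p$-constituent of degree greater than $1$, and so at least $p$.
By Lemma~\ref{lem:minimal}(c), its conjugates have at least $p$ different
kernels. By Lemma~\ref{lem:dyn}(b), each kernel belongs to at least $e_p$
constituents of that degree. This gives $n_p\ge p^2e_p$, contrary to
assumption. Hence $A_p$ is abelian, and Lemma~\ref{lem:torus} applies with
$\#\bar\Omega<p^2/2$. A $p$-group acting on $\bar\Omega$ has orbits of length $1$
or $p$, and fewer than $p/2$ of them have length $p$. By
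Lemma~\ref{lem:torus}(c), the hypotheses of Proposition~\ref{prop:degreep}
hold.
\end{proof}

\section{Monomial Modules for Transitive Groups}\label{sec:perm}

In this section $k=\bar\FF_p$.

\begin{definition}
Let $\Gamma$ be a transitive permutation group of degree $s$. A \emph{monomial
module} for $\Gamma$ is a direct sum $W$ of $s$ lines over $k$, together with a
finite group $H\subset\GL(W)$ that permutes the lines and induces $\Gamma$ on
them. The prime $p$ is \emph{bad} for $\Gamma$ if $p\ne s-1$ and some monomial
module for $\Gamma$ over $k$ is not semisimple.
\end{definition}

The kernel of $H\to\Gamma$ is diagonal, so its order is prime to $p$. Hence bad
primes divide $\#\Gamma$.

\begin{proposition}\label{prop:bad}
Let $\Gamma$ be transitive of degree $s\ge2$. Then $\Gamma$ has $O(\log s)$ bad
primes greater than $s^{1/4}$, and their sum is at most $s+O(s^{9/10}\log s)$.
\end{proposition}

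We begin with the facts that we take from the classification of finite simple
groups. Part (b) is a weak form of the results of Liebeck and Saxl~\cite{LS}.

\begin{lemma}\label{lem:cfsg}
Let $\Pi$ be a primitive group of sufficiently large degree $m$.
\begin{parts}
\Part{(a)} Either $\#\Pi\le m^{1+\log_2m}$, or
$\Alt_t^{\,j}\subset\Pi\subset\Sym_t\wr\Sym_j$ with $t\le m$ and $j\le\log_2m$.
\Part{(b)} If a prime greater than $m^{9/10}$ divides $\#\Pi$, then $\Pi$
contains $\Alt_m$, or is affine, or has socle $\PSL_r(q)$. In the last case,
put $m_0=(q^r-1)/(q-1)$. Then $m\ge m_0$, and if $r=2$ and $m<2m_0$, then
$m=m_0$.
\Part{(c)} A nontrivial irreducible projective representation of $\Alt_m$ has
degree at least $m-2$. If $r\ge3$ or $q$ is even, and $m_0$ is large, then one
of $\PSL_r(q)$ in characteristic not dividing $q$ has degree at least $m_0-2$.
\end{parts}
\end{lemma}
\begin{proof}
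(a) This is Mar\'oti's form \cite[Theorem~1.1]{Mar} of a theorem of Cameron.

(b) For a nonabelian simple group $T$, let $\mu(T)$ be the least index of a
proper subgroup. The primes dividing $\#\Aut(T)$ are
$O(\min\{\mu(T),(\#T)^{1/2}\})$. If $\Pi$ is neither affine nor almost simple,
the O'Nan--Scott theorem~\cite{LPS} gives $\Pi\subset\Aut(T)\wr\Sym_j$ with
$j\ge2$ and $m\ge\min\{\mu(T)^j,(\#T)^{j/2}\}$. So the primes dividing $\#\Pi$
are $O(m^{1/2})$. The same holds if the socle is $\Alt_t$ and $m\ne t$, since
then $m\ge\binom t2$. If the socle $T$ is of Lie type and is not linear, the
order formulas and \cite[Tables~5.2.A and~5.3.A]{KL} show that the primes
dividing $\#\Aut(T)$ are $O(\mu(T)^{4/5})$. Finally, $\mu(\PSL_r(q))=m_0$ with
finitely many exceptions, and the statement for $r=2$ follows from Dickson's
list of the subgroups of $\PSL_2(q)$.

(c) See \cite[Proposition~5.3.7]{KL} for $\Alt_m$, \cite{GT} for $r\ge3$, and
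\cite[Theorem~5.3.9]{KL} for $r=2$.
\end{proof}

The next lemma is in the spirit of James's work on small representations of
symmetric groups~\cite{James}.

\begin{lemma}\label{lem:alt}
For every sufficiently large $t$ there is a positive integer $D_t\le t^{O(1)}$
such that if $p\nmid D_t$, then $H^1(\Alt_t,X)=0$ for all $k[\Alt_t]$-modules $X$
of dimension at most $t^8$.
\end{lemma}
\begin{proof}
We take $D_t$ even. By Shapiro's lemma, it suffices to show that
$H^1(\Sym_t,X)=0$ for simple $X$ of dimension at most $2t^8$. This is clear if
$X$ is trivial, so we assume that it is not.

Let $h=\lfloor t/2\rfloor$, and let $\tau_i=(2i-1,2i)$ for $i\le h$. The
\emph{weight} of a common eigenvector of the $\tau_i$ is the number of
eigenvalues equal to $-1$. If the weight $w$ occurs, then $\dim X\ge\binom hw$,
so $w\le8$ or $w\ge h-8$. Let $X'$ be one of $X$ and $X\otimes\sgn$ in which a
weight $w\le8$ occurs, and take $w\le 8$ as large as possible. Let $x\in X'$ be
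an eigenvector of weight $w$ on which $\tau_1,\dots,\tau_w$ act as $-1$.

For $w<i<j\le h$, let $S$ be the symmetric group on the letters moved by
$\tau_i$ and $\tau_j$, together with the letter $t$ if $t$ is odd. The span of
$Sx$ can only contain the weights $w$, $w+1$, $w+2$, and the last two do not
occur in $X'$. So $\tau_i$ acts trivially on this span, and hence so does $S$.
These groups $S$ generate the symmetric group on the letters greater than $2w$.
Thus $x$ is fixed by a copy of $\Sym_{t-16}$. By Young's rule, $X'$ is a
composition factor of the reduction of a Specht module $S^\lambda$ with
$\lambda_1\ge t-16$.

The sum of all transpositions acts on $S^\lambda$ as an integer $c_\lambda$
with $|c_\lambda|\le\binom t2$, and equality holds only for the trivial and
sign modules. Being central, it acts on $H^1(\Sym_t,X)$ both as $\binom t2$ and
as $\pm c_\lambda$, where the sign is $+$ if $X'=X$. The difference of these two
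integers is nonzero, because $X$ is nontrivial. So we may take $D_t$ to be
twice the product of the nonzero numbers $\binom t2\pm c_\lambda$, over the
boundedly many $\lambda$ with $\lambda_1\ge t-16$.
\end{proof}

\begin{lemma}\label{lem:onefactor}
Let $Y$ be a direct sum of $m$ lines over $k$, with $p\nmid m$. Let
$S\subset\PGL(Y)$ be a finite nonabelian simple group that permutes the lines
transitively. Suppose that the nontrivial irreducible projective
representations of $S$ over $k$ have degree greater than $m/2$. Then $Y$ is
irreducible, or is a direct sum of irreducible subspaces of dimensions $1$ and
$m-1$.
\end{lemma}
\begin{proof}
Lift $S$ to a perfect central extension in $\GL(Y)$. Then $Y$ is induced from a
character $\lambda$ of a subgroup of index $m$. If $\lambda\ne1$, put $Y'=Y$. If
$\lambda=1$, write $Y=k\oplus Y'$, which is possible as $p\nmid m$. By Frobenius
reciprocity, $Y'$ has no trivial submodule and no trivial quotient. So all of
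its simple submodules and simple quotients have dimension greater than $m/2$,
and therefore it is simple.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bad}]
We may assume that $s$ is large. Choose a maximal chain of subgroups
$\Gamma_0\subset\dots\subset\Gamma_l=\Gamma$, where $\Gamma_0$ is a point
stabilizer. The primitive groups induced by $\Gamma_i$ on
$\Gamma_i/\Gamma_{i-1}$ will be called the \emph{components}. The product of
their degrees is $s$, and every composition factor of $\Gamma$ is a composition
factor of a component.

We first count the bad primes $p>s^{1/4}$, reducing to simple groups as
in~\cite{Gur}. If a monomial module $(W,H)$ is not semisimple, then $H^1(H,X)\ne0$
for some $X$ of dimension at most $s^2$. By inflation and restriction, the same
is true for some composition factor of $H$. Its order is divisible by $p$, so it
is a composition factor of one of the at most three components of degree
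greater than $s^{1/4}$. Apply Lemma~\ref{lem:cfsg}(a) to this component. In the
first case, its order has $O(\log s)$ prime factors greater than $s^{1/4}$. In
the second case, the composition factor is $\Alt_t$ with $s^{1/4}<t\le s$. Then
$s^2<t^8$, so $p\mid D_t$ by Lemma~\ref{lem:alt}, which leaves $O(1)$
possibilities. This proves the first assertion.

Call a prime \emph{large} if it exceeds $s^{9/10}$. It now suffices to show that
the sum of the large bad primes is at most $s+4$. If there is such a prime,
then exactly one component $\Pi$ has degree $m>s^{9/10}$, and all large bad
primes divide $\#\Pi$. We use Lemma~\ref{lem:cfsg}(b) to divide into cases.

\smallskip\noindent\textbf{Case 1: $\Pi$ contains $\Alt_m$.}
We show that a large prime $p$ with $p\mid\#\Pi$ and $p\nmid m$ is not bad. The
large bad primes then divide $m$, so their sum is at most $m$.

Write $s=amb$, where $a$ and $b$ are the products of the degrees of the
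components below and above $\Pi$. Then $a,b<p$. A monomial module $(W,H)$ is a
direct sum of $b$ subspaces permuted by $H$, and the kernel of this action has
index prime to $p$. By the theorems of Clifford and Maschke, it suffices to show
that each subspace is semisimple for its stabilizer. So we may assume that
$W=U_1\oplus\dots\oplus U_m$ with $\dim U_i=a$ and, passing to a subgroup of
index at most $2$, that $H$ permutes the $U_i$ as $\Alt_m$. Let $R$ be the kernel
of this action, and let $H_1$ be the stabilizer of $U_1$.

Since $a<p$, the group $H_1$ acts on $U_1$ through a group of order prime to
$p$. As $W$ is induced from $U_1$, we may replace $U_1$ by a simple summand. The
kernel of $H_1$ on $U_1$ maps onto $H_1/R=\Alt_{m-1}$, because this simple group
has order divisible by $p$. Hence $U_1$ is simple as an $R$-module. By
primitivity, the $R$-modules $U_i$ are either pairwise nonisomorphic or all
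isomorphic. In the first case $W$ is simple. In the second, $W=U_1\otimes Y$,
where $Y$ is a sum of $m$ lines on which $H/R=\Alt_m$ acts projectively. The
submodules of $W$ correspond to the invariant subspaces of $Y$, so $W$ is
semisimple by Lemmas~\ref{lem:cfsg}(c) and~\ref{lem:onefactor}.

\smallskip
In the remaining cases we use the following observation. Suppose that $s=m$, so
that $\Gamma=\Pi$. If the kernel of $H\to\Pi$ contains a nonscalar element, then
by primitivity it acts on the $m$ lines by distinct characters, and $W$ is
simple. So when $s=m$ we may assume that $\Pi\subset\PGL(W)$.

\smallskip\noindent\textbf{Case 2: $\Pi$ is affine, with $m=\ell^r$.}
The large primes dividing $\#\Pi$ divide $\ell(\ell-1)$ if $r=1$, and divide
some $\ell^i-1$ with $i\le r$ if $r\ge2$. Their sum is at most $2m$, so we may
assume that $s=m$. We show that a large prime $p\ne\ell$ dividing $\#\Pi$ is not
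bad. Let $R\subset H$ be the preimage of the translation group $\FF_\ell^r$.
Commutators in $R$ define an invariant alternating form on $\FF_\ell^r$, which is
zero or nondegenerate by primitivity. If it is nondegenerate, the point
stabilizer is a group of symplectic matrices. Then every prime dividing $\#\Pi$
is at most $m^{1/2}+1$, a contradiction. So $R$ is abelian of order prime to
$p$, and $W$ is a sum of distinct characters of $R$. Every submodule is a sum
of eigenlines, and the remaining eigenlines span an invariant complement.

\smallskip\noindent\textbf{Case 3: $\Pi$ has socle $\PSL_r(q)$.}
The large primes dividing $\#\Pi$ divide $\#\PSL_r(q)$. Suppose first that $r=2$
and that $q$ is odd. The odd primes dividing $q^2-1$ have sum at most $q$, so we
are done if $s\ge2m_0$. Otherwise $s=m=q+1$, and $q$ is not bad by definition.

Now let $r\ge3$ or let $q$ be even. A large prime dividing $\#\Pi$ does not
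divide $q$. It divides some $(q^i-1)/(q-1)$ with $2\le i\le r$, or else $r=2$
and it divides $q-1$. The sum of these primes is at most $2m_0$, so we may
assume that $s<2m_0-4$. Then $s=m$. If $p$ is such a prime and $p\nmid m$, then
Lemmas~\ref{lem:cfsg}(c) and~\ref{lem:onefactor} apply to the socle. The
resulting decomposition of $W$ is unique, so it is preserved by $H$, and $W$ is
semisimple. Thus the large bad primes divide $m$.
\end{proof}

\section{An Upper FOD/FOM Bound for $\PP^N$ Endomorphisms}\label{sec:upper}

We can now show that different primes occupy almost disjoint sets of
coordinates.

\begin{proposition}\label{prop:additive}
Let $F$ be a finite map of degree $d$ in dimension $n\ge2$, and let
$\Ecal\subset\Ecal_F$ be a minimal extension of $G_K$ with kernel $A$. Let $S$ be
the set of primes greater than $n^{1/4}$ that divide $\#A$. Then
\[
  \sum_{p\in S}pe_p\le n+O(n^{49/50})
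  \qquad\text{and}\qquad
  \sum_{p\in S}n_p\ll n\log n.
\]
\end{proposition}
\begin{proof}
Write $A=A'\times A''$, where $\#A'$ is prime to $d$ and $\#A''$ divides a power
of $d$. Let $(H,U)$ be one of the pairs
\[
  (A',V),\qquad(A',V^{A''}),\qquad(A'',V).
\]
The group $G_K$ acts on the irreducible characters of $H$, and this action
commutes with $\psi$. (For $H=A''$ we let $\psi$ be the identity.) By
Lemma~\ref{lem:dyn}(b), both actions preserve the dimensions of the isotypic
components $U_\chi$.

Let $O$ be an orbit of $G_K\times\langle\psi\rangle$ on the constituents of $U$,
and let $U_O$ be the sum of the corresponding isotypic components. Let
$u=\dim U_\chi$ for $\chi\in O$, let $o$ be the length of the $\psi$-orbits in
$O$, and let $s$ be the size of $\bar O=O/\langle\psi\rangle$. Then
$\dim U_O=uos$. Let $\Gamma$ be the transitive group induced by $G_K$ on
$\bar O$, and let $S_O$ be the set of $p\in S$ such that $A_p\subset H$ and $A_p$
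acts nontrivially on $U_O$. By Lemma~\ref{lem:dyn}(b), we have $e_p\mid o$ for
$p\in S_O$.

\smallskip\noindent\textbf{Step 1: If $p\in S_O$ and $p\nmid uo$, then $p$ is bad
for $\Gamma$.}
As $p\nmid u$, the group $A_p$ acts on each $U_\chi$ through a linear character.
These characters have a common order $p^a>1$. Let $\eta_\chi$ be their
$p^{a-1}$-th powers. They generate the dual $\hat B$ of a nonzero elementary
abelian quotient $B$ of $A_p$. By Lemma~\ref{lem:minimal}(b), the class
$\beta=\alpha_B$ is nonzero.

The line $\langle\eta_\chi\rangle\subset\hat B$ depends only on the image
$\bar\chi\in\bar O$. Let $W$ be the external direct sum of these $s$ lines. Then
$W\otimes\bar\FF_p$ is a monomial module for $\Gamma$, and there is a surjection
$W\to\hat B$, dual to an injection $B\to\hat W$. Let $K_{\bar\chi}\subset K_\chi$
be the fixed fields of the stabilizers of $\bar\chi$ and $\chi$. The degree of
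this extension divides $o$, so it is prime to $p$. Shapiro's lemma and
restriction therefore give an injection
\[
  H^2(K,\hat W)\hookrightarrow H^2(K_\chi,\bfmu_p)\subset\Br(K_\chi).
\]
The image of $\beta$ is $(\eta_\chi)_*\beta$, which is $0$ by
Lemma~\ref{lem:brauer} applied to $U_\chi$. So $\beta$ vanishes in
$H^2(K,\hat W)$. It follows that $W\to\hat B$ does not split, and $W$ is not
semisimple.

It remains to exclude $s=p+1$. For this we use a criterion that also appears
in~\cite{BY}. If $s=p+1$, a Sylow $p$-subgroup $P$ of the image of $G_K$ in
$\GL(W)$ has order $p$. Let $K_1$ be its fixed field. Choose basis vectors
$w_0,\dots,w_p$ in the lines of $W$ so that $P$ fixes $w_0$ and permutes the
others. The kernel of $W\to\hat B$ is nonzero, so by transitivity it contains a
vector that involves $w_0$. Thus $\hat B$ is a quotient of $\FF_p[P]$, and
$\hat B^P$ is a line, spanned by the image of $w_0$. Consequently the kernel $M$
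of the composition $\ZZ\oplus\ZZ[P]\to W\to\hat B$ has $H^1(P,M)=0$. Since $P$
has prime order, $M$ is a direct summand of a permutation lattice, by a theorem
of Endo and Miyata~\cite{EM}. In the dual sequence $1\to B\to Q\to T\to1$ we
therefore have $H^1(K_1,T)=0$. So $H^2(K_1,B)$ injects into $H^2(K_1,Q)$. This
injection factors through $H^2(K_1,\hat W)$, so $\beta$ vanishes over $K_1$, and
hence over $K$. This is a contradiction.

\smallskip\noindent\textbf{Step 2: Estimates for one orbit.}
Put $y=n^{1/4}$. By Step~1, each $p\in S_O$ divides $u$, or divides $o$, or is
bad for $\Gamma$. Proposition~\ref{prop:bad} then gives $\#S_O\ll\log n$. We bound
the sum of $pe_p$ over each of the three kinds of primes.

The primes dividing $u$ contribute at most $uo$, and there are none unless
$u>y$. At most three primes of $S_O$ divide $o$, and for each of them
$pe_p\mid o$. If $p_1$ is the largest, then the others satisfy $pe_p\mid o/p_1$.
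So these primes contribute at most $o(1+2/y)$. There are no bad primes in $S_O$
unless $s>y$, and then by Proposition~\ref{prop:bad} they contribute at most
$os(1+O(n^{-1/50}))$. Considering the four possibilities for the inequalities
$u>y$ and $s>y$, we find in each case that
\begin{equation}\label{eq:orbit}
  \sum_{p\in S_O}pe_p\le\bigl(1+O(n^{-1/50})\bigr)\dim U_O.
\end{equation}

\smallskip\noindent\textbf{Step 3: Summation over orbits.}
If $p\in S$ does not divide $d$, then $A_p$ acts nontrivially on $V^{A''}$ by
Lemma~\ref{lem:dyn}(c). So $p$ lies in $S_O$ for an orbit of the pair
$(A',V^{A''})$. If $p\mid d$, then $p$ lies in $S_O$ for an orbit of nontrivial
characters of the pair $(A'',V)$. The spaces $U_O$ for these two kinds of orbits
have total dimension $n$, so summing \eqref{eq:orbit} gives the first estimate.
The second follows by summing $\#S_O\cdot\dim U_O$ over the orbits of $(A',V)$
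and $(A'',V)$.
\end{proof}

We need two elementary estimates. For fixed $j\ge1$, the prime number theorem
gives
\begin{equation}\label{eq:landau}
  \max\Bigl\{\sum_{p\in S}\log p\;:\;\sum_{p\in S}p^j\le x\Bigr\}
  \sim(x\log x)^{1/(j+1)},
\end{equation}
the maximum being attained asymptotically by an initial segment of the primes.
The case $j=1$ is Landau's estimate~\cite{Lan}. Since
$w_d(S)\le\sum_{p\in S}p^2$, we have uniformly in $d$ that
\begin{equation}\label{eq:glower}
  \log g_d(n)\ge(1+o(1))(n\log n)^{1/3}.
\end{equation}

\begin{theorem}\label{thm:upper}
Let $K$ be arithmetic, let $N$ be sufficiently large, and let $f$ be a degree
$d$ endomorphism of $\PP^N$ with FOM contained in $K$. Then there are a FOD $L$
for $f$ and a set $S'$ of primes at most $n$ such that
\[
  \log[L:K]\le\bigl(1+O(n^{-1/50})\bigr)\log g_d(n)
     +O\Bigl(\sum_{p\in S'}\log p\Bigr),
\]
\[
  \sum_{p\in S'}\log p\ll\log g_d(n),
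  \qquad\text{and}\qquad
  \sum_{p\in S'}p^2e_p\ll n\log n.
\]
\end{theorem}
\begin{proof}
Let $F$ lift $f$, and choose a minimal extension $\Ecal\subset\Ecal_F$, with
kernel $A$. Then $\Ecal$ is the fiber product over $G_K$ of the groups
$\Ecal/A^{(p)}$. So the compositum $L$ of the fields $L_p$ in
Proposition~\ref{prop:oneprime} splits $\Ecal$, and $L$ is a FOD by
Lemma~\ref{lem:descent}.

Let $S$ be as in Proposition~\ref{prop:additive}, and let $S'$ be the set of
$p\in S$ with $n_p\ge p^2e_p/2$. The last estimate of the theorem is then part of
Proposition~\ref{prop:additive}. Proposition~\ref{prop:oneprime} gives
\[
  \log[L:K]\le O(n^{1/4}\log^2n)+\sum_{p\in S}\log p
     +O\Bigl(\sum_{p\in S'}\log p\Bigr).
\]
In view of \eqref{eq:glower}, it remains to prove that
\begin{equation}\label{eq:knapsack}
  \sum_{p\in S}\log p\le\bigl(1+O(n^{-1/50})\bigr)\bigl(\log g_d(n)+2\log n\bigr).
\end{equation}
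Order $S$ so that $(\log p)/(pe_p)$ decreases. Take the shortest initial segment
on which $\sum pe_p>n$, or all of $S$ if there is none. By
Proposition~\ref{prop:additive}, this segment accounts for a proportion
$1-O(n^{-1/50})$ of $\sum_{p\in S}\log p$. Remove its last prime, and then remove
the largest remaining prime that divides $d$, if there is one. What is left has
weight at most $n$, and we have removed at most two primes, each at most $n$.
This proves \eqref{eq:knapsack}.
\end{proof}

\section{A Lower FOD/FOM Bound for $\PP^N$ Endomorphisms}\label{sec:lower}

\begin{lemma}\label{lem:summands}
A finite map $F$ of degree $d\ge2$ on $V$ is a direct sum of indecomposable
maps on a uniquely determined set of subspaces of $V$.
\end{lemma}
\begin{proof}
Let $\tilde F$ be the associated symmetric $d$-linear map. A projection $\pi$
comes from a direct sum decomposition of $F$ if and only if
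$\pi\tilde F(v_1,\dots,v_d)=\tilde F(\pi v_1,v_2,\dots,v_d)$ for all $v_i$. For
two such projections,
\[
  \pi\pi'\tilde F(v_1,\dots,v_d)=\tilde F(\pi v_1,\pi'v_2,v_3,\dots,v_d)
  =\pi'\pi\tilde F(v_1,\dots,v_d).
\]
As $F$ is surjective, they commute. So these projections form a finite Boolean
algebra, and its atoms give the decomposition.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $K$ be arithmetic, and let $S$ be a set of primes with $w_d(S)\le N+1$. Then
there is a degree $d$ endomorphism of $\PP^N$, with FOM contained in $K$, such
that $[L:K]$ is divisible by $\prod_{p\in S}p$ for every FOD $L$.
\end{theorem}
\begin{proof}
\textbf{Step 1: The representation.}
For $p\in S$, choose a nonzero class $\alpha_p\in H^2(K,\bfmu_p)=\Br(K)[p]$, and
let $\Ecal_p$ be the corresponding extension of $G_K$. It is split by a field
$E$ of degree $p$. The subgroup $\bfmu_p\rtimes G_E$ acts on $\Kbar$ by
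$(\zeta,\sigma)x=\zeta^j\sigma(x)$. Inducing, we obtain for each $j$ modulo $p$ a
representation $U_{p,j}$ of $\Ecal_p$ of dimension $p$ on which $\zeta\in\bfmu_p$
acts as $\zeta^j$.

Let $\Ecal$ be the fiber product of the $\Ecal_p$ over $G_K$, with kernel
$A=\prod_{p\in S}\bfmu_p$. Let $S_0=\{p\in S:p\mid d\}$ and
$S_1=S\smallsetminus S_0$. Put
\[
  V_0=U_0\oplus\bigoplus_{p\in S_0}U_{p,1},\qquad
  V_p=\bigoplus_{i\bmod e_p}U_{p,d^i}\quad(p\in S_1),
\]
and $V=V_0\oplus\bigoplus_{p\in S_1}V_p$. Here $U_0$ is a power of $\Kbar$, on
which $A$ acts trivially, chosen so that $\dim V=n$. The hypothesis on $S$ says
that this is possible with $\dim U_0\ge\max S_0$. If $\Wcal$ is an
$\Ecal$-stable vector space of $A$-equivariant polynomial maps, then $G_K$ acts
semilinearly on $\Wcal$. So the maps that commute with $\Ecal$ are Zariski dense
in $\Wcal$.

\smallskip\noindent\textbf{Step 2: The primes dividing $d$.}
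We construct a finite map $F_0$ on $V_0$ that commutes with $\Ecal$ and has the
following property for each $p\in S_0$.
\begin{equation}\label{eq:centralizer}
\begin{minipage}{0.8\textwidth}
The centralizer of $\bfmu_p$ in $\Aut(F_0)$ has index prime to $p$, and it acts
on $U_{p,1}$ by scalars.
\end{minipage}
\end{equation}
If $S_0$ is empty we take the $d$-th power map. Otherwise, let $\Wcal_0$ be the
space of all $A$-equivariant homogeneous maps of degree $d$ on $V_0$.

The space $\Wcal_0$ contains a finite map. Take coordinates $y_i$ on $U_0$ and
$x_{p,i}$ on $U_{p,1}$. For $p\in S_0$ and $0<j<p$, consider the finite map of
degree $p$ given by
\[
  (x_{p,i},y_i)\longmapsto(x_{p,i}^jy_i^{p-j},\;x_{p,i}^p+y_i^p)
  \qquad(1\le i\le p)
\]
and by the $p$-th power on all other coordinates. It intertwines
$\zeta\in\bfmu_p$ with $\zeta^j$, and $\zeta\in\bfmu_{p'}$ with $\zeta^p$ for
$p'\ne p$. For a prime outside $S_0$, use the power map. Compose such maps along
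a prime factorization of $d$. The exponents $j$ can be chosen so that the
composition commutes with every $\bfmu_p$.

Fix $p\in S_0$, and write $V_0=U\oplus V'$ with $U=U_{p,1}$ and
$V'=V_0^{\bfmu_p}$. A finite $F_0\in\Wcal_0$ restricts to a finite map $F'$ on
$V'$. For $v\in V'$, the derivative of $F_0$ at $v$ restricts to an endomorphism
$J(v)$ of $U$. The entries of $J$ lie in the space $\Ical$ of $A$-invariant forms
of degree $d-1$ on $V'$. By adding to $F_0$ a map $(u,v)\mapsto(J_1(v)u,0)$, we
can make $J$ an arbitrary matrix with entries in $\Ical$ without changing $F'$.
The group $\Aut(F')$ is finite, and $\dim\Ical\ge2$. So the following two
constructible conditions hold on a dense subset of $\Wcal_0$, and hence on a
dense open subset: the $J(v)$ generate $\End(U)$, and every element of
$\Aut(F')$ that fixes the trace of $J$ fixes all of $\Ical$. We choose $F_0$
finite, commuting with $\Ecal$, and satisfying these conditions for all
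$p\in S_0$.

Let $h=(h_U,h')\in\Aut(F_0)$ centralize $\bfmu_p$. Then $h'\in\Aut(F')$ and
$J(h'v)=h_UJ(v)h_U^{-1}$. Taking traces, we see that $h'$ fixes $\Ical$. So
$J(h'v)=J(v)$, and $h_U$ is a scalar. The space $\Ical$ contains the forms
$y_i^{d-1}$ and $x_{p',i}^{p'}y_1^{d-1-p'}$ for $p'\in S_0\smallsetminus\{p\}$.
Hence $h'$ is diagonal, and its order divides $(d-1)\prod_{p'\ne p}p'$, which is
prime to $p$. Thus a Sylow $p$-subgroup $P$ of the centralizer acts trivially on
$V'$ and by scalars on $U$, and it contains $\bfmu_p$. The normalizer of $P$ in
$\Aut(F_0)$ therefore preserves $U$ and $V'$, and so it centralizes $\bfmu_p$. It
follows that $P$ is a Sylow subgroup of $\Aut(F_0)$, which proves
\eqref{eq:centralizer}.

\smallskip\noindent\textbf{Step 3: The primes not dividing $d$.}
For $p\in S_1$, let $\Wcal_p$ be the space of maps on $V_p$ that are direct sums
of degree $d$ maps $U_{p,d^i}\to U_{p,d^{i+1}}$. They all commute with the group
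$Z_p=\bfmu_{d^{e_p}-1}\supset\bfmu_p$, where $\zeta$ acts on $U_{p,d^i}$ as
$\zeta^{d^i}$. We claim that for general $(F_p)\in\prod\Wcal_p$, the map
$F=F_0\oplus\bigoplus F_p$ is finite and
\begin{equation}\label{eq:aut}
  \Aut(F)=\Aut(F_0)\times\prod_{p\in S_1}Z_p.
\end{equation}
By Lemma~\ref{lem:levy}, it suffices to give one example over an algebraically
closed extension of $\Kbar$.

Take $F_p(x)_i=\sum_jb_{ij}x_j^d$, where $b_{ij}=0$ unless $i$ is in the block
following that of $j$, and the remaining $b_{ij}$ are algebraically independent
over $\Kbar$. This map is finite, and its Jacobian determinant is a multiple of
$(\prod x_j)^{d-1}$. So its automorphisms are monomial, and its direct summands
are coordinate subspaces. In particular, it is indecomposable. The ratios
$b_{ij}b_{kl}/(b_{il}b_{kj})$, for $i\ne k$ in one block and $j\ne l$ in the
preceding block, are invariant under diagonal changes of coordinates. Since they
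are transcendental, $F_p$ is not conjugate to a map over $\Kbar$.

An automorphism that sends the $j$-th basis vector to $t_j$ times the
$\pi(j)$-th satisfies
\[
  t_j^d\,b_{\pi(i)\pi(j)}=t_i\,b_{ij}.
\]
Comparing the above ratios shows that $\pi$ preserves every two-element subset
of every block. So $\pi=1$ if $p\ge3$. If $p=2$, then $e_p=1$, and $\pi\ne1$
would give $(b_{12}/b_{21})^{d-1}=(b_{22}/b_{11})^{d+1}$, which is false. Hence
$\pi=1$ in all cases, and the displayed equation then gives $\Aut(F_p)=Z_p$.
Finally, the $F_p$ have distinct dimensions $pe_p$, and none of them is conjugate
to a summand of $F_0$. Lemma~\ref{lem:summands} now gives \eqref{eq:aut}.

\smallskip\noindent\textbf{Step 4: Fields of definition.}
By Step 1, we can choose the $F_p$ to commute with $\Ecal$ and to satisfy
\eqref{eq:aut}. Then $\Ecal\subset\Ecal_F$, so the endomorphism $f$ of $\PP^N$
defined by $F$ has FOM contained in $K$. Let $L$ be a FOD for $f$, let $p\in S$,
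and let $H$ be the centralizer of $\bfmu_p$ in $\Aut(F)$. By
\eqref{eq:centralizer} and \eqref{eq:aut}, the group $H$ acts on $U_{p,1}$ by
scalars, and $H\Ecal$ is a subgroup of $\Ecal_F$ of index prime to $p$.

A splitting $G_L\to\Ecal_F$ has an orbit of length prime to $p$ on the cosets of
$H\Ecal$. After conjugating by an element of $\Aut(F)$, we obtain a splitting
$G_{L'}\to H\Ecal$ with $[L':L]$ prime to $p$. On $U_{p,1}$, the image of each
$\sigma\in G_{L'}$ is a scalar multiple of a lift of $\sigma$ to $\Ecal_p$. These
scalars express the factor set of $\Ecal_p$ as a coboundary with values in
$\Kbar^*$. So $\alpha_p$ vanishes in $\Br(L')$. Hence $p$ divides $[L':K]$, and
therefore $p$ divides $[L:K]$.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:primes}]
Let $\Ecal\subset\Ecal_F$ be minimal, with kernel $A$.

(a) By Proposition~\ref{prop:admissible}, $p\nmid\#A$. Choose an open normal
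subgroup of $\Ecal$ that meets $A$ trivially, and take the preimage of a Sylow
$p$-subgroup of the quotient. This preimage meets $A$ trivially and has index
prime to $p$. So it is a splitting over a field of degree prime to $p$.

(b) This is Theorem~\ref{thm:lower} with $S=\{p\}$.

(c) If no prime has weight at most $N+1$, then $A=1$ by
Proposition~\ref{prop:admissible}, and $K$ is a FOD. By (b), this condition is
also necessary. The prime $2$ has weight $2$ for odd $d$ and $4$ for even $d$.
The prime $3$ has weight $3$ if $d\equiv1\pmod3$ and $6$ otherwise. All other
primes have weight at least $5$.
\end{proof}

The primes with $e_p\le k$ divide $d\prod_{j\le k}(d^j-1)$. So for every real
$k>0$,
\begin{equation}\label{eq:smallorder}
  \sum_{e_p\le k}\log p\ll k^2\log d.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) The lower bound is Theorem~\ref{thm:lower}. For large $N$, the upper bound
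follows from Theorem~\ref{thm:upper}. For the finitely many other $N$,
Propositions~\ref{prop:admissible} and~\ref{prop:oneprime} bound $C_K(N,d)$ by an
absolute constant. They also give $C_K(N,d)=1$ when $g_d(N+1)=1$. So the bound
holds after increasing $c$.

(b) By (a), we may assume that $N$ is large. Let $S'$ be as in
Theorem~\ref{thm:upper}, and put $k=n^{1/28}$. By \eqref{eq:smallorder}, the
primes of $S'$ with $e_p\le k$ have $\sum\log p\ll n^{9/28}$. The others satisfy
$\sum p^2\ll n^{27/28}\log n$, so by \eqref{eq:landau} they have
$\sum\log p\ll n^{9/28}\log n$. Since $1/3-9/28=1/84$, the result follows from
\eqref{eq:glower} and Theorem~\ref{thm:upper}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:growth}]
(a) Let $w_d(S)\le n$. The primes of $S$ with $e_p>k$ have sum at most $n/k$. So
\eqref{eq:landau} and \eqref{eq:smallorder} give
\[
  \log g_d(n)\ll k^2\log d+(n\log n/k)^{1/2}.
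\]
Take $k=(n\log n)^{1/5}(\log d)^{-2/5}$ and apply Theorem~\ref{thm:main}(a).

(b) We always have $w_d(S)\ge\sum_{p\in S}p$, with equality for the relevant sets
if $d\equiv1$ modulo all primes up to $n$. So
$\max_d\log g_d(n)\sim(n\log n)^{1/2}$ by \eqref{eq:landau}. Also by
\eqref{eq:landau}, the set $S'$ in Theorem~\ref{thm:upper} has
$\sum\log p\ll n^{1/3}\log n$. This gives the maximum.

For the minimum, the lower bound follows from \eqref{eq:glower}. Take $d$ to be a
primitive root modulo all primes up to $n$. Then $e_p=p-1$, so
$\log g_d(n)\sim(n\log n)^{1/3}$. The set $S'$ now has $\sum p^3\ll n\log n$, and
hence $\sum\log p\ll n^{1/4}\log n$.

(c) The lower bound follows from (b). For the upper bound, put
$x=(n\log n)^{2/3}$. A set of weight at most $n$ contains at most $n/x$ primes
with $pe_p>x$, so
\[
  \log g_d(n)\le x^{1/2}+\sum_{pe_p\le x}\log p.
\]
Let $p\le x$, so that $p\le D$. The proportion of $d$ divisible by $p$ is at most
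$2/p$. For $t\mid p-1$, the proportion with $p\nmid d$ and $e_p=(p-1)/t$ is at
most $2/t$, and then $pe_p\le x$ forces $p\le(2tx)^{1/2}$. So the average of the
last sum is
\[
  \ll\log x+\sum_{t\le x}\frac1t
  \sum_{\substack{p\le(2tx)^{1/2}\\ p\equiv1\ (t)}}\log p.
\]
For $t\le x^{1/2}$, the inner sum is $O((tx)^{1/2}/\varphi(t))$ by the
Brun--Titchmarsh inequality. For larger $t$, it is $O((x/t)^{1/2}\log x)$. The
total is $O(x^{1/2})$, and Theorem~\ref{thm:main}(a) completes the proof.
\end{proof}

\end{document}
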